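\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mb}{M_B}
\newcommand{\mdr}{M_{dR}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\pgl}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Fl}{Fl}

\title{Bi-algebraicity in the higher rank Riemann--Hilbert correspondence for Mumford curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

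\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a Mumford curve over $\C_p$ with Schottky group $\Gamma$. A representation $\Gamma\to\gl_n(\C_p)$ is a local system on the Berkovich space of $X$. Tensoring it with the structure sheaf gives an algebraic vector bundle with connection (see \cite{andre}). We obtain the Riemann--Hilbert map
\[\rho:\mb(\C_p)\longrightarrow\mdr(\C_p)\]
from the character variety $\mb=\Hom(\Gamma,\gl_n)\git\gl_n$ to the coarse moduli space of rank $n$ connections on $X$ \cite{simpson-moduli}. This map is transcendental. An irreducible closed subvariety $S\subseteq\mb$ is called \emph{bi-algebraic} if $S=\rho^{-1}(S')$ for a closed subvariety $S'\subseteq\mdr$.

Over $\C$ and in rank one, Simpson \cite{simpson-subspaces} showed that bi-algebraic subvarieties are translates of subtori. Pila and Tsimerman \cite{pt} have recently derived this from an Ax--Schanuel theorem. Oswal found an o-minimal proof, and carried it over to Mumford curves.

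\begin{theorem}[Oswal, {\cite[Theorem 1.2]{oswal}}]\label{oswal}
If $n=1$, every bi-algebraic subvariety of $\mb$ is a translate of a subtorus.
\end{theorem}

The aim of this paper is to extend Theorem \ref{oswal} to higher rank. The proofs in \cite{oswal,pt} rest on the group laws of the two moduli spaces, which are absent when $n>1$. The bundles attached to representations of $\Gamma$ were studied in every rank by Faltings \cite{faltings}, but we know of no earlier result on bi-algebraicity for $\rho$ when $n>1$. For conjectural higher rank examples over $\C$, see \cite{lam}.

We must first say what replaces a translate of a subtorus. After subdividing and rescaling, the skeleton of $X$ is a finite graph $G$ without loops, with positive integer edge lengths $\ell_e$. We say that $X$ has \emph{type} $(G,\ell)$. Let $V$ be the set of vertices and $E$ the set of oriented edges. Write $\bar e$ for the reverse of $e$, $o(e)$ for its origin, and $E_v=\{e:o(e)=v\}$. The group $H=\gl_n^V$ acts on
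\[R=\{g\in\gl_n^E: g_{\bar e}=g_e^{-1}\}\]
by $g_e\mapsto h_{o(e)}g_eh_{o(\bar e)}^{-1}$, and $\mb=R\git H$. Let $\pi:R\to\mb$ be the quotient map.

An orientation of $G$ identifies $R$ with a product of copies of $\gl_n$. Write tangent vectors at $g$ as $(\ell_ec_eg_e)_e$, and give $R$ the bi-invariant algebraic metric $\frac12\sum_e\ell_e\tr(c_e^2)$. The vectors orthogonal to the $H$-orbits form the variety
\[\mathcal H=\Big\{(g,c): c_{\bar e}=-g_e^{-1}c_eg_e,\quad \sum_{e\in E_v}c_e=0\text{ for all }v\Big\}.\]
The \emph{geodesic} of $(g,c)\in\mathcal H$ is the formal curve $\tau\mapsto\pi\big((\exp(\tau\ell_ec_e)g_e)_e\big)$. We call it \emph{closed} if all $c_e$ are semisimple with integer eigenvalues. In that case it comes from the morphism $\Gm\to\mb$, $s\mapsto\pi((s^{\ell_ec_e}g_e)_e)$.

For an irreducible closed subvariety $S\subseteq\mb$, let $\mathcal G(S)\subseteq\mathcal H\git H$ be the closed set of points whose geodesic lies in $S$. We call $S$ \emph{totally geodesic} if $\mathcal G(S)$ has an irreducible component of dimension at least $2\dim S$ that dominates $S$.

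This agrees with the usual notion wherever the latter makes sense. Indeed, let $\mb^\circ$ be the open set where the metric pulls back, under the infinitesimal action, to a nondegenerate form on $\mathfrak{sl}_n^V$. It consists of irreducible representations. It is all of $\mb$ if $n=1$, and it is dense if $X$ has genus at least two (consider unitary representations over $\C$). The metric descends to $\mb^\circ$, its geodesics are the curves above, and $\mathcal H\git H$ restricts to $T\mb^\circ$. So if $S$ meets $\mb^\circ$, our condition says that every geodesic tangent to $S$ at a smooth point of $S\cap\mb^\circ$ stays in $S$.

Our results need less than bi-algebraicity. We call $S$ \emph{saturated} if $S=\rho^{-1}(S')$ for a subset $S'\subseteq\mdr(\C_p)$ that is closed in the $p$-adic topology. Degrees are taken in a fixed affine embedding of $R\git H$ over $\Q$.

\begin{theorem}\label{main}
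Fix a type $(G,\ell)$, a rank $n$ and an integer $D$. There is a $p_0$ such that the following holds for all primes $p>p_0$ and all Mumford curves of type $(G,\ell)$ over $\C_p$. Let $S\subseteq\mb$ be an irreducible closed subvariety of degree at most $D$ which is bi-algebraic, or merely saturated. Then $S$ is totally geodesic. If $\dim S>0$, a general point of $S$ lies on a non-constant closed geodesic contained in $S$.
\end{theorem}

In rank two, for maximally degenerate curves, no restriction on the prime or the degree is needed, and translates of subtori reappear.

\begin{theorem}\label{rank-two}
Let $p$ be any prime. Suppose that $n=1$, or that $n=2$ and every vertex of $G$ has valence at most three. Then every saturated irreducible closed subvariety $S\subseteq\mb$ satisfies the conclusions of Theorem \ref{main}. Moreover, $S$ is the Zariski closure of the image of a translate of a subtorus of $R$ of dimension $\dim S$.
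\end{theorem}

In particular, such an $S$ is unirational. For $n=1$ the map $\pi$ is a homomorphism of tori, and we recover Theorem \ref{oswal} without assuming that $S'$ is algebraic. The theorems may be compared with the case of Shimura varieties, where bi-algebraic subvarieties are also totally geodesic \cite{uy}.

\subsection*{Strategy of the proof}

We show that $\rho$ sends suitable points far out in $S$ close to a bounded part of $\rho(\mb)$. Saturation forces the limits to come from $S$, and these limits sweep out closed geodesics.

In \S\ref{ends} we describe an arc going to infinity in $S$ by weights on the edges and semistable flags at the vertices. This is a discrete form of the use of harmonic maps to buildings (see \cite{knps}). We combine it with filtrations by spin networks, as in \cite{manon}.

The connections along the arc are governed by Hecke modifications of the trivial connection on $\PP^1$ along these flags. The modifications form an orbit of a Schlesinger transformation \cite{jm}. In \S\ref{hecke} we show that this orbit is recurrent in the Zariski topology. We deduce that an $m$-dimensional family of flags yields residues whose Zariski closure has dimension at least $2m$. This accounts for the factor two in the definition of a totally geodesic subvariety.

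In \S\ref{frobenius} we use Dwork's principle that pullback by Frobenius contracts connections. It makes a subsequence of the modifications converge $p$-adically to the trivial connection, and this produces the closed geodesics. We count them in \S\ref{proofs}.

\subsection*{The remaining primes}

One would like Theorem \ref{main} to hold for every $p$. We do not prove this beyond the cases of Theorem \ref{rank-two}, and we do not give a value for $p_0$. The contraction in \S\ref{frobenius} has to start from a modification that is trivial and has small residues. Section \ref{hecke} provides trivial modifications in characteristic zero, but in general we control their reductions only for large $p$.

\section{The ends of a subvariety of the Betti space}\label{ends}

In this section $k$ is an algebraically closed field of characteristic zero. We fix an irreducible closed subvariety $S\subseteq\mb$ of dimension $d>0$, and put $\tilde S=\pi^{-1}(S)$.

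Let $\mathfrak a=\{\lambda\in(\Q^n)^E:\lambda_{\bar e}=-\lambda_e\}$, with the inner product
\[(\alpha,\lambda)=\tfrac12\sum_{e\in E}\ell_e\,\alpha_e\cdot\lambda_e.\]
We also regard $\lambda_e$ as a diagonal matrix. Let $T\subseteq R$ be the torus of tuples of diagonal matrices, and write $s^{\ell\lambda}=(s^{\ell_e\lambda_e})_e$. For $M\in\gl_n^E$ and $t\in T$ put
\[M[t]=(M_et_eM_{\bar e}^{-1})_e\in R.\]
We let $T$ act on $\gl_n^E$ by replacing $M_e$ with $M_et_e$ for each positively oriented $e$. Thus $(M\cdot t)[1]=M[t]$.

Given $\lambda$, each $M_e$ defines a flag $F_e$, where $F_e^{\le a}$ is spanned by the columns of index $i$ with $\lambda_{e,i}\le a$. The tuple $F$ is a point of a product $\Fl_\lambda$ of flag varieties. For a subspace $W\subseteq k^n$ put
\[\wt_v(W)=\sum_{e\in E_v}\sum_a a\dim\gr_a^{F_e}W.\]
We call $M$, or $F$, \emph{$\lambda$-semistable} if $\wt_v(W)\ge0$ for all $v$ and $W$, with equality for $W=k^n$. Consider the hyperplanes $\lambda_{e,i}=\lambda_{e,j}$, together with those on which a sum of distinct coordinates $\lambda_{e,i}$ with $e\in E_v$ vanishes. They divide $\mathfrak a$ into relatively open \emph{faces}. The flags and their semistability depend only on the face of $\lambda$.

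For integral $\alpha\in\mathfrak a$, let $\mathbb V_e$ be the irreducible representation of $\gl_n$ with an extremal vector $y_e$ of weight $-\alpha_e$. We take $\mathbb V_{\bar e}=\mathbb V_e^*$ and $y_{\bar e}(y_e)=1$. Let $I_\alpha$ be the space of $H$-invariant linear forms on $\bigotimes_{e\in E}\mathbb V_e$. An element $\phi\in I_\alpha$ defines functions on $\gl_n^E$ and on $\mb$:
\[\phi(M)=\phi\Big(\bigotimes_eM_ey_e\Big),\qquad f_\phi(g)=\phi\Big(\bigotimes_{\{e,\bar e\}}g_e\Big),\]
where $g_e$ is viewed in $\mathrm{End}(\mathbb V_e)=\mathbb V_e\otimes\mathbb V_{\bar e}$. By Borel--Weil, $I_{j\alpha}$ is the space of invariant sections of $\mathcal L^j$, for an ample line bundle $\mathcal L$ on $\Fl_\alpha$. By the Hilbert--Mumford criterion (see \cite{mfk,totaro}), $M$ is $\alpha$-semistable if and only if $\phi(M)\ne0$ for some $j\ge1$ and $\phi\in I_{j\alpha}$. We write $\mathbf F_\alpha=\Fl_\alpha^{ss}\git H$, a projective variety.

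Let $L$ be the field of Puiseux series in $s$ over $k$, with valuation $\nu$ and valuation ring $\OO_L$. By the theory of elementary divisors, every $g\in R(L)$ has the form
\begin{equation}\label{cartan}
g=M(s)[s^{\ell\lambda}],\qquad M(s)\in\gl_n(\OO_L)^E.
\end{equation}
Here $\lambda$ is unique up to permuting coordinates on each edge, so it can be placed in any given closed Weyl chamber. Decomposing $\mathbb V_e$ into weight spaces gives, for $\phi\in I_\alpha$,
\begin{align}
\nu(f_\phi(g))&\ge-(\alpha,\lambda)&&\text{if $\alpha,\lambda$ share a closed chamber},\label{upper}\\
f_\phi(g)&=s^{-(\alpha,\lambda)}\big(\phi(M(0))+o(1)\big)&&\text{if $\alpha,\lambda$ lie in the same face}.\label{leading}
\end{align}

\begin{lemma}\label{harmonic}
Every $H(L)$-orbit in $R(L)$ contains a point \eqref{cartan} for which $M(0)$ is $\lambda$-semistable.
\end{lemma}

\begin{proof}
Fix a chamber, and stratify the orbit according to which minors of the $g_e$ vanish. On each stratum, $\lambda$ is a continuous, rational, piecewise linear function of the valuations of the remaining minors. By the fundamental theorem of tropical geometry \cite[\S\S3.2--3.3]{ms}, the valuations of the $L$-points of a constructible subset of a torus are the rational points of a finite union of closed rational polyhedra. The set of $\lambda$ that occur on the orbit therefore has this form too. Hence $(\lambda,\lambda)$ attains its minimum on the orbit, say at $g$.

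Act at a vertex $v$ by the matrix which is $s^\epsilon$ on $W$ and $1$ on a complement, for a small rational $\epsilon>0$. For $e\in E_v$, the exponents of the elementary divisors of $g_e$ move by at most $\epsilon$. If $i=\dim F_e^{\le a}$, the leading term of $\wedge^ig_e$ has rank one, with image $\wedge^iF_e^{\le a}$. So the sum of the $i$ smallest exponents increases by exactly $\epsilon\dim(W\cap F_e^{\le a})$. It follows that $(\lambda,\lambda)$ changes by $2\epsilon\wt_v(W)+O(\epsilon^2)$, and hence $\wt_v(W)\ge0$. For $W=k^n$ we may also take $\epsilon<0$, which gives equality.
\end{proof}

Let $\In_\lambda(S)\subseteq\gl_n^E$ be the set of all $M(0)$ such that the point \eqref{cartan} lies in $\tilde S(L)$. For integral $\lambda$, it is the fibre over $s=0$ of the closure of
\begin{equation}\label{family}
\{(M,s):s\ne0,\ M[s^{\ell\lambda}]\in\tilde S\}.
\end{equation}
Thus it is an initial degeneration of $\{M:M[1]\in\tilde S\}$ for the action of $T$. It is stable under $H$ and under the cocharacter $s^{\ell\lambda}$. The Gr\"obner fan \cite[\S2.5]{ms} gives a complete rational fan in $\mathfrak a$, which we take to refine the faces, such that $\In_\lambda(S)$ is constant on each relatively open cone.

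Call such a cone \emph{occupied} if $\In_\lambda(S)$ contains a $\lambda$-semistable point. Choose an occupied cone $C$ of maximal dimension $r$. Lemma \ref{harmonic}, applied to an unbounded point of $S(L)$, shows that $r\ge1$. Let $T_C\subseteq T$ be the $r$-dimensional torus generated by the $s^{\ell\lambda}$ with $\lambda\in C$ integral. It stabilizes $\In_\lambda(S)$ for all $\lambda\in C$.

\begin{proposition}\label{enough-ends}
For integral $\lambda\in C$, the image in $\mathbf F_\lambda$ of the semistable part of $\In_\lambda(S)$ has dimension at least $d-r$.
\end{proposition}

\begin{proof}
Fix a closed chamber containing $C$ and a semistable $M^0\in\In_\lambda(S)$. Write $\lambda=\alpha_1+\dots+\alpha_r$ with linearly independent $\alpha_i\in C$. After rescaling we may assume that the $\alpha_i$ are integral, that there are $\phi_i\in I_{\alpha_i}$ with $\phi_i(M^0)\ne0$, and that $I_\lambda$ generates $\bigoplus_jI_{j\lambda}$.

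Let $m_{e,i}$ be the sum of the $i$ smallest entries of $\ell_e\lambda_e$. The group $H$ acts linearly on the entries of the matrices $s^{-m_{e,i}}\wedge^ig_e$, for $e\in E$ and $1\le i\le n$. Choose homogeneous generators for the invariants of this representation, and let $h_1,\dots,h_b$ be the resulting functions on $\mb\times\Gm$. For $\alpha$ in our chamber and $\phi\in I_\alpha$, put $\tilde f_\phi=s^{(\alpha,\lambda)}f_\phi$. The representation $\mathbb V_e$ is the Cartan component of a tensor product of $O(|\alpha|)$ exterior powers and inverse determinants. Hence $\tilde f_\phi$ is a polynomial of degree $O(|\alpha|)$ in the $h_j$.

\smallskip
\emph{Claim. For sufficiently small $\epsilon>0$, suppose that a point of $S(L)$ satisfies}
\[\nu(h_j)\ge-\epsilon,\qquad\nu(\tilde f_{\phi_i})=0,\qquad\nu(\tilde f_\phi)\ge0\]
\emph{for all $j$, all $i$ and all $\phi\in I_\lambda$. Then it has a representative \eqref{cartan} with the given $\lambda$ and with $M(0)$ semistable. In particular, all $\nu(h_j)\ge0$.}
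\smallskip

Lemma \ref{harmonic} gives a semistable representative with some weight $\lambda'$ in our chamber. By \eqref{upper} we have $(\alpha_i,\lambda'-\lambda)\ge0$ for all $i$, and so $(\lambda,\lambda'-\lambda)\ge0$. Apply \eqref{leading} to an element of some $I_{j\lambda'}$ that does not vanish at $M(0)$. The degree bound then gives $(\lambda',\lambda'-\lambda)\le O(\epsilon|\lambda'|)$. Subtracting, we find $|\lambda'-\lambda|^2\le O(\epsilon|\lambda'|)$, so $\lambda'$ is close to $\lambda$.

Every cone other than $C$ that meets a small neighbourhood of $\lambda$ has dimension greater than $r$. Since the cone of $\lambda'$ is occupied, $\lambda'\in C$. Now $M(0)$ is $\lambda$-semistable, so \eqref{leading} for a suitable $\phi\in I_\lambda$ gives $(\lambda,\lambda'-\lambda)\le0$. Hence all $(\alpha_i,\lambda'-\lambda)$ vanish, and $\lambda'=\lambda$. This proves the claim.

Let $\mathcal Y$ be the closure of the image of $S\times\Gm$ under $(h_1,\dots,h_b,s)$. Over $s\ne0$ it is isomorphic to $S\times\Gm$. Let $\mathcal Y^\circ\subseteq\mathcal Y$ be the locus where $s=0$ and no $\tilde f_{\phi_i}$ vanishes. It is non-empty because of $M^0$, so it has dimension $d$.

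Apply the claim to an arc through a point of $\mathcal Y^\circ$. By \eqref{leading}, the values of $\tilde f_\phi$ ($\phi\in I_\lambda$) and $\tilde f_{\phi_i}$ at that point are $\phi(M)$ and $\phi_i(M)$, for a semistable $M\in\In_\lambda(S)$. These functions therefore define a morphism
\[\mathcal Y^\circ\longrightarrow\mathbf F_\lambda\times\Gm^r,\]
whose first component lands in the set that we wish to bound. It suffices to show that its fibres are finite.

Suppose a fibre contains an irreducible curve $B$. Since $\phi_1\cdots\phi_r\in I_\lambda$, all the $\tilde f_\phi$ with $\phi\in I_\lambda$ are constant on $B$. On the other hand, some $h_{j_0}$ has a pole at a place of $B$. Choose an irreducible surface in $\mathcal Y$ that contains $B$ and on which $s$ is not identically zero. Pass to a resolution of a compactification. We may arrange that, in local coordinates $(x,y)$ at a point over this place, the curve $x=0$ dominates $B$, and that $s$, the $h_j$, the $\tilde f_{\phi_i}$ and a basis of the $\tilde f_\phi$ are each zero or a monomial times a unit.

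Consider the arc $(x,y)=(\tau^N,\tau)$ for large $N$, reparametrized by $s$. All our functions have non-negative exponent in $x$, and $s$ has positive exponent. So $\nu(h_j)\ge-O(1/N)$. A function that is a non-zero constant on $B$ has valuation zero, and one that vanishes on $B$ has positive valuation. The claim thus applies. But $\nu(h_{j_0})<0$, a contradiction.
\end{proof}

\section{Hecke modifications of the trivial connection}\label{hecke}

Fix an integral $\lambda\in\mathfrak a$ and points $x_e\in k$, distinct as $e$ runs through each $E_v$. Put $u_e=z-x_e$. Let $F\in\Fl_\lambda$ be represented by $M$, and let $N\ge0$ be an integer. For each $v$, let $\mathcal E_{N,v}(F)$ be the vector bundle on $\PP^1$ that equals $\OO^n$ away from the $x_e$, $e\in E_v$, and has the columns of $M_eu_e^{N\lambda_e}$ as a basis at $x_e$. The trivial connection has logarithmic poles on it. A constant subspace $W$ defines a subbundle of degree $-N\wt_v(W)$.

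We call $(F,N)$ \emph{regular} if $N>0$ and all these bundles are trivial. Equivalently, there are rational matrices $Y_v$, regular and invertible on $\PP^1\setminus\{x_e:e\in E_v\}$, such that
\begin{equation}\label{solution}
Y_v=M_e\,u_e^{N\lambda_e}\,U_e(u_e)\qquad(e\in E_v),
\end{equation}
with $U_e$ regular and invertible at $0$. We call $Y=(Y_v)$ a \emph{solution} for $(M,N)$. It is determined by $F$, $N$ and the values $Y_v(\infty)$, which can be any invertible matrices. Its \emph{residues} $b_e$ are given by
\begin{equation}\label{residues}
Y_v^{-1}dY_v=\sum_{e\in E_v}b_e\frac{du_e}{u_e},\qquad b_e=N\,U_e(0)^{-1}\lambda_eU_e(0),\qquad\sum_{e\in E_v}b_e=0.
\end{equation}
These definitions make sense in any characteristic. In characteristic zero, $b/N$ is a point of the affine variety
\[\mathcal C_\lambda=\Big\{(c_e)_{e\in E}:c_e\text{ is conjugate to }\lambda_e,\ \sum_{e\in E_v}c_e=0\text{ for all }v\Big\}.\]
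Every $c\in\mathcal C_\lambda$ has \emph{eigenflags} in $\Fl_\lambda$: the space $F_e^{\le a}$ is the sum of the eigenspaces of $c_e$ with eigenvalue at most $a$. We shall prove the following.

\begin{proposition}\label{doubling}
Let $k=\C$. Let $\mathcal F\subseteq\Fl_\lambda^{ss}$ be closed, irreducible and $H$-stable, with image of dimension $m$ in $\mathbf F_\lambda$. There is an irreducible, closed, $H$-stable subvariety $\mathcal N\subseteq\mathcal C_\lambda$ such that:
\begin{enumerate}
\item the points $b/N$ coming from regular pairs $(F,N)$ with $F\in\mathcal F$ include a dense subset of $\mathcal N$;
\item the eigenflags of a general point of $\mathcal N$ are semistable, and the resulting rational map to $\mathbf F_\lambda$ has image of dimension at least $m$;
\item $\dim\mathcal N\git H\ge2m$.
\end{enumerate}
\end{proposition}

We first note that the modifications form a bounded family. Let $F$ be semistable, and write $\mathcal E_{N,v}(F)=\bigoplus\OO(a_i)$ with $a_1\ge\dots\ge a_n$. Then
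\begin{equation}\label{gaps}
\sum a_i=0,\qquad a_i-a_{i+1}\le\max(0,|E_v|-2).
\end{equation}
Indeed, the summands preceding a larger gap would form a subbundle with zero second fundamental form. It would be horizontal, and so come from a constant subspace. As its degree is positive, this contradicts semistability.

Let $\mathfrak M$ be the algebraic stack classifying the following data: a scalar $t$; for each $v$, a rank $n$ bundle on $\PP^1$ with a connection having logarithmic poles at the $x_e$, $e\in E_v$; and a flag of type $\lambda_e$ in the fibre at each $x_e$. We require that the residue preserve the flag and act on $\gr_a$ by $ta$. The bundles $\mathcal E_{N,v}(F)$, with the standard flags in the bases $M_eu_e^{N\lambda_e}$, give a point $\xi_N(F)\in\mathfrak M$ with $t=N$.

\begin{lemma}\label{schlesinger}
There are a finite set $\Delta\subset\Q\cap[-1,0)$ and an isomorphism $\sigma:\mathfrak M|_{t\notin\Delta}\to\mathfrak M|_{t\notin\Delta+1}$, lying over $t\mapsto t+1$, such that $\sigma(\xi_N(F))=\xi_{N+1}(F)$ for all $N\ge0$.
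\end{lemma}

\begin{proof}
We work at one pole and drop the index $e$. In a frame adapted to the flag, the connection is $d+A(u)\,du/u$. Each lattice in relative position $\lambda$ that induces the given flag has a unique basis of the form $(1+B)u^\lambda$, where $B_{ij}$ is a linear combination of the $u^l$ with $1\le l<\lambda_i-\lambda_j$. The connection is logarithmic on this lattice if and only if, for the same triples $(i,j,l)$, the coefficient of $u^l$ in the $(i,j)$ entry of
\[(1+B)^{-1}\big(A(1+B)+u\,dB/du\big)\]
vanishes. Order the unknowns by increasing $l$, and then by decreasing $\lambda_i-\lambda_j$. The system becomes triangular, with diagonal coefficients $l+t(\lambda_i-\lambda_j)$.

Let $\Delta$ consist of $-1$ and all the numbers $-l/(\lambda_i-\lambda_j)$. Away from $\Delta$ there is a unique such lattice, also in families. The new residue is block triangular with diagonal $(t+1)\lambda$. It is therefore semisimple, and its eigenspaces determine the new flag. This defines $\sigma$.

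The same construction, using $-\lambda$ and the opposite flag of eigenspaces, goes in the other direction. Its diagonal coefficients are $l-(t+1)(\lambda_i-\lambda_j)$, which are again non-zero for $t\notin\Delta$. By uniqueness the two constructions are inverse. For $\xi_N(F)$ we have $A=N\lambda$ and $B=0$.
\end{proof}

\begin{lemma}\label{recurrence}
Let $\mathcal F\subseteq\Fl_\lambda^{ss}$ be any irreducible subvariety. There is an integer $a\ge1$ with the following properties. The closure $\mathfrak Z$ of $\bigcup_{N\in a\Z_{>0}}\xi_N(\mathcal F)$ is irreducible and contains $\xi_0(\mathcal F)$. For $N\in a\Z_{>0}$, the map $\sigma^N$ identifies open neighbourhoods in $\mathfrak Z$ of the fibres $t=0$ and $t=N$.
\end{lemma}

\begin{proof}
Let $\mathfrak Z(a,j)$ be the closure of the union of the $\xi_N(\mathcal F)$ with $a\mid N$ and $N\ge j\ge0$. By \eqref{gaps}, all these points lie in an open substack of finite type. So we may choose $\mathfrak Z=\mathfrak Z(a,j)$ minimal. It does not change if we increase $j$ or replace $a$ by a multiple. In particular, no component of $\mathfrak Z$ lies in a fibre of $t$.

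Where it is defined, $\sigma^a$ identifies $\mathfrak Z(a,j)$ with $\mathfrak Z(a,j+a)=\mathfrak Z$. Hence it permutes the components. After replacing $a$ by a multiple, we may assume that it fixes each of them. Now $\sigma^a$ is defined along every fibre $t=N\ge0$. So a component that contains $\xi_N(\mathcal F)$ for one $N\in a\Z_{\ge0}$ contains it for all such $N$. That component is the whole of $\mathfrak Z$, and the lemma follows.
\end{proof}

Triviality of the bundles is an open condition, and it holds at $\xi_0(F)$. Hence the points coming from regular pairs are dense in $\mathfrak Z$. Take $\mathcal F=\{F\}$ and replace $\lambda$ by a multiple. We see that, for semistable $F$ and any $a\ge1$, the pair $(F,N)$ is regular for infinitely many multiples $N$ of $a$.

\begin{proof}[Proof of Proposition \ref{doubling}]
Trivializing the bundles, we present the open part of $\mathfrak Z$ on which they are trivial as $[Z/H]$. Here $Z$ is an irreducible variety of triples $(t,F,b)$, and it contains $\{0\}\times\mathcal F\times\{0\}$. Let $\mathcal N$ be the closure of the image of $Z|_{t\ne0}$ under $(t,F,b)\mapsto b/t$. The eigenflags of $b/t$ are $F$, so (1) and (2) are clear. For $t\ne0$ the fibre $Z_t$ embeds as a closed subvariety of $\mathcal N$. It remains to show that $\dim Z_t\git H\ge2m$ for some $t\ne0$.

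We use three standard facts; see \cite[Corollaire 5.1]{verdier} and \cite[Chapter 4]{dimca}. A morphism from a complex variety to the line is a topological fibration outside finitely many fibres. Vanishing cycles commute with smooth pullback. The cohomology of an affine variety vanishes in degrees above its complex dimension.

By the first fact, the vanishing cycles of the constant sheaf $\Q$ on $Z$ are zero along $t=N$ for all large $N$. Given $F\in\mathcal F$, choose such an $N\in a\Z_{>0}$ with $(F,N)$ regular. By Lemma \ref{recurrence} and the second fact, the vanishing cycles along $t=0$ are zero at $(0,F,0)$. This holds for \emph{every} $F\in\mathcal F$.

We add marked points to remove stabilizers. The group $H$ acts on $Z$, $\Fl_\lambda$ and $\mathcal L$ through $\bar H=\pgl_n^V$. Let $P=\prod_v(\PP^{n-1})^{n+1}$, and polarize $\Fl_\lambda\times P$ with a small, equal weight on each factor of $P$. By the Hilbert--Mumford criterion, a point is semistable if and only if its flags are semistable and each proper subspace $W$ with $\wt_v(W)=0$ contains at most $\dim W$ of the points attached to $v$. Since $n+1$ is prime to $n$, semistable points are stable. Their stabilizers are finite. They are also connected, being unit groups of algebras modulo scalars, so they are trivial. Thus the stable locus is a principal $\bar H$-bundle over a projective variety.

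Let $Z'$ and $\mathcal F'$ be the quotients by $\bar H$ of the parts of $Z\times P$ and $\mathcal F\times P$ that lie over this locus. Then $\mathcal F'$ is a projective subvariety of $Z'_0$. Taking marked points in general position, we see that it maps onto the image of $\mathcal F$ in $\mathbf F_\lambda$. The bundle $\mathcal L$ descends to $Z'$, and a power of it is pulled back from an ample bundle on $\mathbf F_\lambda$. So $c_1(\mathcal L)^m\ne0$ in $H^{2m}(\mathcal F',\Q)$.

The vanishing cycles of $t:Z'\to\C$ are zero along $\mathcal F'$. Hence $H^*(\mathcal F',\Q)=H^*(\mathcal F',\psi_t\Q)$, where $\psi_t$ denotes nearby cycles. By the definition of $\psi_t$, the restriction $H^*(Z',\Q)\to H^*(\mathcal F',\psi_t\Q)$ factors through $H^*(Z'_t,\Q)$ for small $t\ne0$. Therefore $c_1(\mathcal L)^m\ne0$ on $Z'_t$.

Finally, we check that $\mathcal L$ descends to the affine variety $Z_t\git H$. By Kempf's lemma \cite[Th\'eor\`eme 2.3]{dn}, it is enough that the stabilizer of each point with closed orbit act trivially on the fibre of $\mathcal L$. This stabilizer is connected and reductive, so it is enough to test its cocharacters. The weight spaces $W$ of a cocharacter are stable under the $b_e$, and it acts on $\mathcal L$ with weight a linear combination of the $\wt_v(W)$. These vanish, because
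\[t\cdot\wt_v(W)=\tr\Big(\sum_{e\in E_v}b_e\big|_W\Big)=0.\]
So the non-zero class $c_1(\mathcal L)^m$ on $Z'_t$ comes from $H^{2m}(Z_t\git H,\Q)$. The third fact gives $\dim Z_t\git H\ge2m$.
\end{proof}

\section{Closed geodesics via Frobenius}\label{frobenius}

Now let $X$ be a Mumford curve of type $(G,\ell)$ over $\C_p$. Write $\OO$ and $\mm$ for the valuation ring and its maximal ideal, and normalize $|p|=p^{-1}$. The norm of a matrix is the maximum of the absolute values of its entries.

We use the following form of the Schottky uniformization \cite{gvdp}. At each vertex of the tree covering $G$, choose $\Gamma$-equivariantly a coordinate $z$ on $\PP^1$ for which the vertex is the Gauss point and $\infty$ is not in the direction of an edge. Adjacent coordinates are then related by an equation $u_eu_{\bar e}=q_e$, where $u_e=z-x_e$. The points $x_e\in\OO$, $e\in E_v$, are distinct modulo $\mm$. We can write $q_e=\varepsilon_e\varpi^{\ell_e}$, with $0<|\varpi|<1$ and $|\varepsilon_e|=1$. The curve $X$ is obtained by gluing the affinoids
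\[X_v=\{z\in\PP^1:|u_e|^2\ge|q_e|\text{ for all }e\in E_v\}\]
along the circles $|u_e|^2=|q_e|$. The connection $\rho(\pi(g))$ is trivial on each $X_v$, with transition matrices $g_e$.

We start with two lemmas.

\begin{lemma}\label{continuity}
Consider a sequence of connections $\mathcal E_j$ on $X$, given by matrices of one-forms on the $X_v$ and analytic transition matrices on the circles. Suppose that the forms tend uniformly to zero, and that the transition matrices tend uniformly to a point $g\in R(\C_p)$. Then $\mathcal E_j$ tends to $\rho(\pi(g))$ in $\mdr(\C_p)$.
\end{lemma}

\begin{proof}
Twist by a sufficiently large effective divisor $A$. The \v Cech differentials of $\mathcal E_j(A)$ for the cover $(X_v)$ are maps between fixed Banach spaces of countable type. They converge in norm to the differential of the limit bundle, which is a split surjection. Hence the kernels $H^0(\mathcal E_j(A))$ have bases converging to a basis of the limit kernel. The same holds for larger twists, and after tensoring with $\Omega_X^1$.

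For large $j$ these bases present $\mathcal E_j(A)$ as a quotient of a fixed trivial bundle. In these bases, the matrices of multiplication by sections of a further ample twist converge, and so do the matrices of the connections. These are coordinates on the scheme of quotient bundles with connection. So the corresponding points of that scheme converge, and the scheme maps algebraically to $\mdr$.
\end{proof}

Let $Q>1$ be a power of $p$ with $x_e^Q\equiv x_e$ and $\varepsilon_e^Q\equiv\varepsilon_e$ modulo $\mm$ for all $e$. The polynomials $(x_e+u)^Q-x_e-u^Q$ have coefficients in $\mm$. Choose $r_0\in|\C_p^\times|$ with $|q_e|<r_0^2<1$, so close to $1$ that these coefficients have absolute value at most $\kappa r_0^Q$ for some $\kappa<1$. Then $|z^Q-x_e|=|u_e|^Q$ whenever $r_0\le|u_e|\le1$. For a solution $Y$ as in \eqref{solution}, put
\[J_e=Y_{o(e)}(x_e+u_e^Q)^{-1}\,Y_{o(e)}(z^Q),\qquad\eta(Y)=\max_e\sup_{|u_e|=r_0}|J_e-1|.\]

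\begin{lemma}\label{step}
Let $Y$ be a solution for $(M,N)$, with residues $b_e$.
\begin{enumerate}
\item If $\eta(Y)<1$, there is a solution $Y^+$ for $(M,QN)$, with the same values at $\infty$, such that
\[U_e^+(u)=U_e(u^Q)B_e(u),\qquad\sup_{|u|\le r_0}|B_e-1|\le\eta(Y).\]
Its residues are $Q\,B_e(0)^{-1}b_eB_e(0)$.
\item There are $\delta_0,c_0>0$, depending only on $p$ and $\kappa$, such that if $\max|b_e|\le\delta\le\delta_0$ then $\eta(Y)\le c_0\delta<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $v$. For a Laurent series on $|u_e|=r_0$, let $[\,\cdot\,]_e$ denote its part in negative powers of $u_e$. By the contraction principle, the equation
\[B=1-\sum_{e\in E_v}[(J_e-1)B]_e\]
has a solution that is analytic on $\{|u_e|\ge r_0\text{ for all }e\in E_v\}$, with $|B-1|\le\eta(Y)$ and $B(\infty)=1$. It satisfies $[J_eB]_e=0$. So $B_e=J_eB$ extends to $|u_e|\le r_0$, with the same bound. The matrices $Y_v(z^Q)B$ and $Y_v(x_e+u_e^Q)B_e$ agree on the circles. They glue to a meromorphic, hence rational, matrix $Y_v^+$ with the stated properties.

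(2) Fix a point with $|u_e|=r_0$, and put $z_0=x_e+u_e^Q$. Write
\[Y_v(z_0)^{-1}Y_v(z_0+u_e^Q\tau)=\sum_{l\ge0}W_l\tau^l=W(\tau).\]
Then $J_e=W(\tau)$ for some $|\tau|\le\kappa$. By \eqref{residues}, the coefficients of the power series $W^{-1}dW/d\tau$ have norm at most $\delta$. Hence $|W_l|\le\delta|l|^{-1}\max_{i<l}|W_i|$. If $\delta\le p^{-a}$ with $a\in\Z_{>0}$, induction gives
\[|W_l|\le\delta\,l\prod_{0<i<l}\max(1,\delta/|i|)\le\delta\,l\,p^{\,l/p^a}\qquad(l\ge1).\]
Choose $a$ with $\kappa p^{1/p^a}<1$, and set $c_0=\max_{l\ge1}l(\kappa p^{1/p^a})^l$. Any $\delta_0<\min(p^{-a},c_0^{-1})$ will do.
\end{proof}

We fix one choice of $Q$, $r_0$ and $\delta_0$. The next proposition is the only place where saturation is used.

\begin{proposition}\label{return}
Let $S\subseteq\mb$ be saturated, let $\lambda$ be integral, and let $T'\subseteq T$ be a subtorus stabilizing $\In_\lambda(S)$. Let $M\in\In_\lambda(S)$, and suppose that $(M,N)$ has a solution with residues $|b_e|\le\delta_0$. Then there is $M'\in\gl_n(\C_p)^E$ such that
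\begin{equation}\label{returned}
(M'_e\lambda_eM_e'^{-1})_e\in\mathcal C_\lambda,\qquad M'[t]\in\tilde S\quad\text{for all }t\in T'.
\end{equation}
Moreover, $M'_e\lambda_eM_e'^{-1}$ is conjugate to $b_e/N$ by a matrix congruent to $1$ modulo $\mm$.
\end{proposition}

\begin{proof}
Regularity is a Zariski open condition. The solution with given values at $\infty$ depends algebraically on $M$ where it exists. So for $M^*$ in a small $p$-adic neighbourhood of $M$, there is a solution for $(M^*,N)$ with residues of norm at most $\delta_0$, and the $U_e^{\pm1}$ are uniformly bounded on $|u|\le r_0$.

Iterating Lemma \ref{step}, we get solutions $Y^{(j)}$ for $(M^*,N_j)$, where $N_j=Q^jN$. Their residues have norm at most $\delta_0|Q|^j$, and
\[U_e^{(j)}(u)=U_e(u^{Q^j})\,B_e^{(0)}(u^{Q^{j-1}})\cdots B_e^{(j-1)}(u),\qquad|B_e^{(i)}-1|\le c_0\delta_0|Q|^i.\]
Therefore $U_e^{(j)}$ converges to the constant invertible matrix
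\[U_e^\infty(M^*)=U_e(0)\,B_e^{(0)}(0)\,B_e^{(1)}(0)\cdots,\]
uniformly in $|u|\le r_0$ and in $M^*$. In particular, $U_e^\infty$ is continuous in $M^*$. By our choice of $Q$, the limits $\zeta_e=\lim_j\varepsilon_e^{-N_j\lambda_e}$ exist and define a point $\zeta\in T$. Put
\[M'=\big(U_e^\infty(M)^{-1}\big)_e\cdot\zeta.\]
Dividing the residues in \eqref{residues} by $N_j$ and passing to the limit gives the first condition in \eqref{returned}. The product formula for $U_e^\infty$ gives the last assertion.

Let $s_j=\varpi^{N_j}$. The closure of \eqref{family} contains an irreducible curve through $(M,0)$ on which $s$ is non-constant, hence open in the $p$-adic topology. So for large $j$ there are points $M_j\to M$ with $g_j=M_j[s_j^{\ell\lambda}]\in\tilde S$.

Write the connection $\rho(\pi(g_j))$ in the frames $Y_v^{(j)}$ belonging to $M^*=M_j$. By \eqref{residues}, its connection forms tend to zero on each $X_v$. Since $u_eu_{\bar e}=q_e$, its transition matrices are
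\[(U_e^{(j)})^{-1}\,u_e^{-N_j\lambda_e}\,s_j^{\ell_e\lambda_e}\,u_{\bar e}^{-N_j\lambda_e}\,U_{\bar e}^{(j)}=(U_e^{(j)})^{-1}\,\varepsilon_e^{-N_j\lambda_e}\,U_{\bar e}^{(j)}.\]
These tend uniformly to $M'[1]$. By Lemma \ref{continuity}, $\rho(\pi(M'[1]))$ is a limit of points of $\rho(S)$. As $S$ is saturated, $M'[1]\in\tilde S$.

For $t\in T'$, the point $M\cdot t\in\In_\lambda(S)$ has the same flags and the same solutions as $M$. Applied to this point, the construction yields $M'\cdot t$. Hence $M'[t]\in\tilde S$.
\end{proof}

\begin{corollary}\label{good-reduction}
Let $S$, $\lambda$, $T'$ and $M\in\In_\lambda(S)$ be as above. Let $\bar F$ be the reduction modulo $\mm$ of the flags of $M$. Suppose that $p\nmid N$ and that $(\bar F,N)$ is regular over $\overline{\mathbb F}_p$. Let $\bar b$ be the residues of the solution that equals $1$ at $\infty$. Then there is $M'$ satisfying \eqref{returned} such that each $M'_e\lambda_eM_e'^{-1}$ is integral and reduces to $\bar b_e/N$.
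\end{corollary}

\begin{proof}
Represent the flags by matrices in $\gl_n(\OO)$. The modifications extend to $\PP^1_\OO$. They are trivial on the special fibre, and hence trivial. So the solution $Y$ with $Y_v(\infty)=1$ exists, the entries of $Y_v^{\pm1}$ lie in $\OO[u_e^{-1}:e\in E_v]$, and its residues are integral and reduce to $\bar b$.

Take a power $Q'$ of $Q$ with $|Q'|\le\delta_0$, and form $J_e$ using $Q'$. Since $z^{Q'}\equiv x_e+u_e^{Q'}$ modulo $\mm$, the rational matrix $J_e-1$ has Gauss norm less than $1$ at radius $1$. By continuity, the same holds at all radii sufficiently close to $1$. Apply Lemma \ref{step}(1) with $Q'$ and such a radius. We get a solution for $(M,Q'N)$ with residues of norm at most $\delta_0$, and Proposition \ref{return} applies to it. Both steps conjugate $b_e/N$ by matrices congruent to $1$.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

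Points are totally geodesic, so we assume $d=\dim S>0$. Let $C$, $r$ and $T_C$ be as in \S\ref{ends}. For integral $\lambda\in C$, let $\mathcal R_\lambda\subseteq\gl_n^E$ be the closed set of all $M'$ satisfying \eqref{returned} with $T'=T_C$. The following lemma holds over any algebraically closed field of characteristic zero.

\begin{lemma}\label{count}
Suppose that for every integral $\lambda\in C$ there are an integer $m\ge\max(0,d-r)$ and an irreducible component $\mathcal R$ of $\mathcal R_\lambda$ such that:
\begin{enumerate}
\item[(i)] a general point of $\mathcal R$ is $\lambda$-semistable, and the image of $\mathcal R$ in $\mathbf F_\lambda$ has dimension at least $m$;
\item[(ii)] the image of $\mathcal R$ in $\mathcal C_\lambda\git H$ has dimension at least $2m$.
\end{enumerate}
Then $S$ is totally geodesic. Moreover, for each such $\lambda$, a general point of $S$ lies on a non-constant closed geodesic $s\mapsto\pi(M[s^{\ell\lambda}])$ with $M\in\mathcal R_\lambda$.
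\end{lemma}

\begin{proof}
The component $\mathcal R$ is stable under $T_C$. Let $M\in\mathcal R$ be semistable. Choose linearly independent integral $\alpha_1,\dots,\alpha_r\in C$ and $\phi_i\in I_{\alpha_i}$ with $\phi_i(M)\ne0$. The cocharacter $s^{\ell\beta}$ multiplies $\phi_i$ by $s^{-(\alpha_i,\beta)}$. So the $\phi_i$ transform by independent characters of $T_C$. The ratios of elements of $I_{j\lambda}$ are $T_C$-invariant. By (i), the functions $\phi\in I_\alpha$ with $\alpha\in C$ therefore have transcendence degree at least $m+r$ on $\mathcal R$. On the orbit $M\cdot T_C$ they have transcendence degree $r$.

By \eqref{leading}, $\phi(M)$ is the leading coefficient of $f_\phi(M[s^{\ell\lambda}])$. A polynomial relation among the $f_\phi$ gives one among these coefficients, by taking its terms of top weight. It follows that
\begin{equation}\label{orbit}
\dim\pi(M[T_C])=r,
\end{equation}
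and that the image of $\mathcal R$ in $S$ has dimension at least $m+r\ge d$. This image is thus dense. For semistable $M$ the curve $s\mapsto\pi(M[s^{\ell\lambda}])$ is non-constant by \eqref{leading}. It is the closed geodesic of
\[\big(M[1],\,(M_e\lambda_eM_e^{-1})_e\big)\in\mathcal H.\]
This proves the second assertion.

Let $\mathcal G_\lambda\subseteq\mathcal G(S)$ be the closure of the image of $\mathcal R$. It dominates $S$. By (ii), its image in $\mathcal C_\lambda\git H$ has dimension at least $2m$. The map to $\mathcal C_\lambda\git H$ is constant on $T_C$-orbits, so by \eqref{orbit} its general fibre in $\mathcal G_\lambda$ has dimension at least $r$. Hence $\dim\mathcal G_\lambda\ge2m+r\ge2d-r$.

Some irreducible component of the closure of $\bigcup_\lambda\mathcal G_\lambda$ contains $\mathcal G_\lambda$ for a set of $\lambda$ that is Zariski dense in the span of $C$. The characteristic polynomials of the $c_e$ map this component dominantly to a variety of dimension $r$. The fibres over a dense subset have dimension at least $2d-r$. So the component has dimension at least $2d$, and it dominates $S$.
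\end{proof}

\begin{proof}[Proof of Theorem \ref{rank-two}]
Let $\lambda\in C$ be integral. Under our hypotheses $H$ has finitely many orbits on $\Fl_\lambda$, so $\mathbf F_\lambda$ is a point. Proposition \ref{enough-ends} gives $r\ge d$. Choose a semistable $M\in\In_\lambda(S)$. By \eqref{gaps}, $(M,N)$ has a solution for every $N>0$.

We can choose the solution so that all $b_e/N$ are integral. This is clear for $n=1$. For $n=2$, the matrices $b_e/N$ at a vertex are $A$, $B$ and $-A-B$, where we put $B=0$ if the valence is two. All three have characteristic polynomials in $\Z[x]$. By Cayley--Hamilton for $A$, $B$ and $A+B$, the $\OO$-span of $1,A,B,AB$ is a ring. It therefore preserves a lattice, and a change of $Y_v(\infty)$ makes $A$ and $B$ integral. Taking $|N|\le\delta_0$, we obtain a point $M'\in\mathcal R_\lambda$ from Proposition \ref{return}.

We check that $M'$ is semistable. Only $n=2$ needs an argument. Let $a_e=\frac12|\lambda_{e,1}-\lambda_{e,2}|$, with the real absolute value. For a line $W$ we have $\wt_v(W)=\sum_{e\in E_v}\pm a_e$, with a minus sign where $W$ is the line of the flag $F_e$. Since $M$ is semistable, each $a_e$ is at most the sum of the others at $v$. So a line that belongs to at most one of the flags of $M'$ at $v$ has non-negative weight. A line that belongs to two of them is stable under all the matrices $M'_e\lambda_eM_e'^{-1}$, $e\in E_v$, because their sum is zero. Its weight is the trace of that sum on the line, namely zero.

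Lemma \ref{count} now applies with $m=0$. By \eqref{orbit}, $\pi(M'[T_C])\subseteq S$ has dimension $r\ge d$. Hence $r=d$, and this set is dense in $S$. Finally, $M'[T_C]$ is a translate of a conjugate of $T_C$ in $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose there are counterexamples $(X_i,S_i)$ over $\C_{p_i}$, with $p_i\to\infty$. We may assume that all $S_i$ have the same dimension $d>0$. Let $K$ be a non-principal ultraproduct of the valued fields $\C_{p_i}$. It is algebraically closed, and its valuation ring $\OO_K$ contains $\Q$. Its residue field is an ultraproduct of the $\overline{\mathbb F}_{p_i}$, and we identify it with $\C$. The points $x_e$ of the curves $X_i$ define elements of $\OO_K$ with distinct reductions at each vertex.

Since the degrees are bounded, the $S_i$ define an irreducible subvariety $S\subseteq\mb$ of dimension $d$ over $K$. Zariski closures, dimensions and irreducible components in algebraic families are first-order definable. So, for fixed $\lambda$ and a fixed subtorus, the sets $\In_\lambda$ and $\mathcal R_\lambda$ commute with the ultraproduct.

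The same is true of $\mathcal G(S)$. Indeed, it is cut out by the functions $\partial^jf$, $j\ge0$, where $\partial$ is the algebraic vector field on $\mathcal H$ generating the geodesics and $f$ runs through equations of $S$. Apply the Noetherian property to equations with indeterminate coefficients over $\Q$. This shows that a number of derivatives depending only on $(G,\ell)$, $n$ and $D$ suffices.

Choose $C$ for $S$ over $K$. It is enough to verify the hypotheses of Lemma \ref{count}: its conclusions, for one fixed $\lambda$, then hold for almost all $S_i$, which is a contradiction.

Fix an integral $\lambda\in C$. By Proposition \ref{enough-ends}, some component of the semistable part of $\In_\lambda(S)$ has image of dimension $m\ge d-r$ in $\mathbf F_\lambda$. Let $\mathcal F_K\subseteq\Fl_\lambda$ be the closure of its set of flags, and take the schematic closure of $\mathcal F_K$ over $\OO_K$. The graded pieces of the homogeneous coordinate ring are finite free $\OO_K$-modules. As $\Q\subset\OO_K$, their $H$-invariants are direct summands compatible with base change. The quotients of the generic and special fibres thus have the same Hilbert function. So the semistable part of the special fibre has an irreducible component $\mathcal F$ whose image in $\mathbf F_\lambda$ has dimension $m$. Let $\mathcal N$ be the variety attached to $\mathcal F$ by Proposition \ref{doubling}.

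Let $(\bar F,N)$ be regular with $\bar F\in\mathcal F(\C)$, and let $\bar b$ be the residues of its normalized solution. The lifts of $\bar F$ form a non-empty subset of $\mathcal F_K(K)$ that is open for the valuation topology, and hence Zariski dense. So one of them is the tuple of flags of some $M\in\In_\lambda(S)$. For almost all $i$, Corollary \ref{good-reduction} applies to $S_i$, the torus $T_C$ and the $i$-th component of $M$. We obtain $M'\in\mathcal R_\lambda(K)$ such that $(M'_e\lambda_eM_e'^{-1})_e$ is integral and reduces to $\bar b/N$. The differences of distinct eigenvalues are units of $\OO_K$, so the flags of $M'$ reduce to the eigenflags of $\bar b/N$.

By Proposition \ref{doubling}(3), there are invariant polynomials $\theta_1,\dots,\theta_{2m}$ on $\mathcal C_\lambda$ that are algebraically independent on $\mathcal N$. By part (2), there are $\phi_0,\dots,\phi_m$ in some $I_{j\lambda}$ that satisfy no non-zero homogeneous relation on the eigenflags of $\mathcal N$. All of these can be chosen over $\Q$.

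Suppose no component of $\mathcal R_\lambda$ satisfies both (i) and (ii). Then on each component some non-zero polynomial in the $\theta$'s, or some non-zero homogeneous polynomial in the $\phi$'s, vanishes. Multiplying, we get a relation
\[P_1(\theta_1,\dots,\theta_{2m})\,P_2(\phi_0,\dots,\phi_m)=0\quad\text{on }\mathcal R_\lambda,\]
with $P_1,P_2\ne0$ and $P_2$ homogeneous. Scale both polynomials to have coefficients in $\OO_K$ and non-zero reduction. Evaluate at the points $M'$ above, using integral representatives of their flags, and reduce. By Proposition \ref{doubling}(1) and $H$-invariance, $\bar P_1(\theta)\bar P_2(\phi)$ vanishes on a dense subset of $\mathcal N$. Since $\mathcal N$ is irreducible, one of the factors vanishes identically, contrary to our choices. Hence the hypotheses of Lemma \ref{count} hold, and the theorem is proved.
\end{proof}

\end{document}
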